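\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cut}{cut}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Comp}{\mathscr{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{eg}[defn]{Example}
\newtheorem{nota}[defn]{Notation}
\newtheorem{noth}[defn]{}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Labelling Theorem\\[2pt] for Simple Specht Modules}

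\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Danz and Lim identified each simple Specht module of a symmetric group in odd
characteristic with an explicitly labelled signed Young module. We give a short
proof of their theorem by computing the ordinary character of that signed Young
module. The diagram of each constituent has to contain two given diagrams, and
their union already has the full number of nodes. The argument needs neither
Rouquier blocks nor modular branching rules. It also reproves two results on which
the original proof depends: Hemmer's theorem that simple Specht modules are signed
Young modules, and Fayers's theorem that Specht modules labelled by JM-partitions
are simple.
\end{abstract}

\section{Introduction}\label{S:intro}

Let $F$ be a field of odd characteristic $p$. The Specht modules $S^\lambda$ of
the symmetric group $\sym{n}$ need not be simple over $F$. For $p$-regular
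$\lambda$, simplicity is decided by a hook length condition proposed by Carter,
whose sufficiency was proved by James and Murphy \cite{JM}. In general, by the
work of Lyle \cite{Ly} and Fayers \cite{F1,F2}, the module $S^\lambda$ is simple
precisely when $\lambda$ is a {\sl JM-partition}.

Hemmer \cite{H} proved that these simple modules are among the indecomposable
{\sl signed Young modules} $Y(\alpha|p\tau)$ of Donkin \cite{Do}, and asked for
their labels. The answer was conjectured by Danz, by Lim and by Orlob, and proved
by Danz and Lim \cite[Theorem~5.1]{DL}: one has $S^\lambda\cong Y(\alpha|p\tau)$,
where $\lambda'=\alpha'+p\tau$ and $\alpha'$ is $p$-restricted. Their proof starts
from the theorems of Fayers and Hemmer. It moves the problem to a Rouquier block
by means of abacus combinatorics and Kleshchev's branching rules, and it also uses
Kn\"orr's theorem on vertices of simple modules, Donkin's description of
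Young--Green correspondents, and the signed Young Rule. We are not aware of another
proof. The purpose of this article is to prove the same result,
Theorem~\ref{T:main}, without any of these tools.

\medskip

Our strategy is to start from $Y:=Y(\alpha|p\tau)$ rather than from $S^\lambda$.
The diagram of a JM-partition is a union $[\lambda]=[\alpha]\cup[\beta']$, where
$\alpha=\kappa+p\sigma$ and $\beta=\kappa'+p\tau$ both satisfy Carter's condition
and $\kappa$ is a $p$-core. It follows quickly from the James--Murphy theorem that
every ordinary constituent $\chi^\mu$ of $Y$ has $[\mu]\supseteq[\alpha]$. Since
$Y\otimes\sgn\cong Y(\beta|p\sigma)$, it has $[\mu]\supseteq[\beta']$ as well.
Hence $\mu=\lambda$. This double containment is the new step, and it works in every
block. A few more lines show that $\chi^\lambda$ occurs only once and that $Y$ is
simple. Apart from textbook material, we quote only Donkin's parametrization, which
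is needed to state the theorem, and the James--Murphy theorem.

\medskip

Several ingredients come from earlier work. The induced module in
Lemma~\ref{L:contain} was studied, for Rouquier blocks, by Hemmer \cite[\S4]{H},
and our final self-duality argument is the one in \cite[Proposition~1.1]{H}. Playing
$\lambda$ against $\lambda'$ through a twisting formula, and lifting to
characteristic $0$, are ideas used in \cite{DL}. The results of
Sections~\ref{S:signed} and~\ref{S:JM} are essentially known, and their sources are
given there. We prove them from scratch, so that no part of the work is left to
those sources.

\medskip

Section~\ref{S:prelim} states the results that we quote. Section~\ref{S:signed}
treats the twist by the sign representation, and Section~\ref{S:JM} the shape of
JM-partitions. The main theorem is proved in Section~\ref{S:labels}, and
Section~\ref{S:conseq} records two by-products.

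\section{Preliminaries}\label{S:prelim}

Throughout, $F$ is a field of characteristic $p\geq3$. As in \cite{DL}, we take
$F$ to be algebraically closed. Our general references are \cite{Be,Ja}.

\begin{nota}\label{N:general}
(a)\, Modules are finite-dimensional, and $U\mid M$ means that $U$ is isomorphic to
a direct summand of $M$. We write $\boxtimes$ for the outer tensor product and
$\Inf$ for inflation. An outer tensor product of indecomposable modules is
indecomposable. The Krull--Schmidt Theorem will be used without comment.

\smallskip

(b)\, A partition $\lambda$ has Young diagram $[\lambda]$ and conjugate $\lambda'$.
It is {\sl $p$-regular} if $[\lambda]$ does not have $p$ rows of equal length,
{\sl $p$-restricted} if $\lambda'$ is $p$-regular, and a {\sl $p$-core} if none of
its hook lengths is divisible by $p$. There is a unique expression
$\lambda=\lambda(0)+p\sigma$ in which $\lambda(0)$ and $\sigma$ are partitions and
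$\lambda(0)$ is $p$-restricted. Sums are taken componentwise, so the columns of a
sum of two partitions are the columns of the two summands taken together.

\smallskip

(c)\, A {\sl composition} $\gamma$ is a sequence of non-negative integers with
finite sum $|\gamma|$. Let $\Comp^2(n)$ be the set of pairs $(\gamma|\delta)$ of
compositions with $|\gamma|+|\delta|=n$. It is partially ordered by setting
$(\gamma|\delta)\unlhd(\alpha|\beta)$ if, for all $k\geq1$,
\[
\sum_{i\leq k}\gamma_i\leq\sum_{i\leq k}\alpha_i\quad\text{and}\quad
|\gamma|+\sum_{i\leq k}\delta_i\leq|\alpha|+\sum_{i\leq k}\beta_i\,.
\]
Such inequalities can be added, and sorting $\gamma$ and $\delta$ into partitions
moves $(\gamma|\delta)$ weakly upwards. For single compositions,
$\gamma\unlhd\alpha$ denotes the usual dominance order, and includes the condition
$|\gamma|=|\alpha|$.
\end{nota}

\begin{noth}\label{N:signed}{\bf Signed Young modules and their weights.}
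(a)\, For $(\gamma|\delta)\in\Comp^2(n)$, set
\[
M(\gamma|\delta):=\ind_{\sym{\gamma}\times\sym{\delta}}^{\sym{n}}(F\boxtimes\sgn)
\quad\text{and}\quad M^\gamma:=M(\gamma|\varnothing)\,.
\]
These modules are self-dual, and $M(\gamma|\delta)\otimes\sgn\cong M(\delta|\gamma)$.
A basis of $M(\gamma|\delta)$ is given by the words of length $n$ having $\gamma_i$
letters $x_i$ and $\delta_j$ letters $y_j$, for all $i,j$. A transposition of
adjacent places swaps the two letters, and multiplies by $-1$ if both are $y$'s.
Grouping the words by the content of their first $k$ places gives
\begin{equation}\label{E:res}
\res_{\sym{k}\times\sym{n-k}}^{\sym{n}}(M(\xi))\cong
\bigoplus M(\xi_1)\boxtimes M(\xi_2)\qquad(\xi\in\Comp^2(n))\,,
\end{equation}
summed over all $\xi_1\in\Comp^2(k)$ and $\xi_2\in\Comp^2(n-k)$ with
$\xi_1+\xi_2=\xi$.

\smallskip

(b)\, Donkin's parametrization (\cite[\S2.3]{Do}; see also
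\cite[Theorem~1.1]{GLOW}) reads as follows. There are pairwise non-isomorphic
indecomposable modules $Y(\alpha|p\tau)\mid M(\alpha|p\tau)$, one for each pair of
partitions $\alpha,\tau$ with $|\alpha|+p|\tau|=n$, such that each $M(\xi)$ is a
direct sum of modules $Y(\alpha|p\tau)$ with $(\alpha|p\tau)\unrhd\xi$. The module
$Y^\alpha:=Y(\alpha|\varnothing)$ is the classical Young module, that is, the
indecomposable summand of $M^\alpha$ containing $S^\alpha$.

For an indecomposable $F\sym{n}$-module $Y$, we call the elements of
\[
\Lambda(Y):=\{\xi\in\Comp^2(n): Y\mid M(\xi)\}
\]
the {\sl weights} of $Y$. Thus, if $Y$ has a weight at all, then {\sl $Y$ is a
signed Young module, and its label is its greatest weight}. The dual $Y^*$ then has
the same weights, so $Y^*\cong Y$. The weights of $Y\otimes\sgn$ arise from those
of $Y$ by exchanging the two components.
\end{noth}

\begin{noth}\label{N:green}{\bf Vertices and Green correspondence.}
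Let $H\leq G$ be finite groups.

\smallskip

(a)\, The vertices of a one-dimensional $FG$-module are the Sylow $p$-subgroups of
$G$. So a module induced from a subgroup of index divisible by $p$ has no
one-dimensional summand. If the restriction of an indecomposable module $V$ to a
$p$-subgroup $E$ has a trivial summand, then each vertex of $V$ contains a
conjugate of $E$.

\smallskip

(b)\, Let $V$ be an indecomposable $FH$-module with vertex $Q$, and suppose that
$N_G(Q)\leq H$. Then, up to isomorphism, there is exactly one indecomposable
$FG$-module $Y$ with $V\mid\res_H^G(Y)$. This is the Green correspondence together
with the Burry--Carlson--Puig Theorem \cite[Theorems~3.12.2 and~3.12.3]{Be}. Hence,
for every $FG$-module $M$, one has $Y\mid M$ if and only if $V\mid\res_H^G(M)$.
\end{noth}

\begin{noth}\label{N:char}{\bf Ordinary characters.}
(a)\, Since $p$ is odd, every direct summand $U$ of a module $M(\xi)$ is a
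$p$-permutation module. It therefore has a unique $p$-permutation lift to
characteristic $0$, and its endomorphisms lift as well \cite[\S3.11]{Be}. Let
$\chi_U$ be the character of the lift. Then $\chi_U$ restricts to the Brauer
character of $U$, and $\dim\End_{F\sym{n}}(U)=\langle\chi_U,\chi_U\rangle$. The map
$U\mapsto\chi_U$ commutes with direct sums, outer tensor products, induction and
tensoring with $\sgn$.

\smallskip

(b)\, Let $\chi^\mu$ be the irreducible character labelled by the partition $\mu$
of $n$. It restricts to the Brauer character of $S^\mu$, and
$\chi^\mu\cdot\sgn=\chi^{\mu'}$. It occurs exactly once in $\chi_{M^\mu}$, and
occurs in $\chi_{M^\gamma}$ only if $\mu\unrhd\gamma$. In terms of skew characters,
\begin{equation}\label{E:skew}
\res_{\sym{k}\times\sym{n-k}}^{\sym{n}}(\chi^\mu)=
\sum_{\varepsilon\vdash k,\ [\varepsilon]\subseteq[\mu]}
\chi^\varepsilon\boxtimes\chi^{\mu/\varepsilon}\,.
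\end{equation}
For these facts, see \cite[I.5--I.7]{Mac}.
\end{noth}

\begin{noth}\label{N:carter}{\bf Carter partitions.}
We call a row or column of a Young diagram {\sl constant} if all its hook lengths
have the same $p$-adic valuation. A {\sl Carter partition} is a $p$-regular
partition all of whose columns are constant. The theorem of James and Murphy
\cite{JM} says that $S^\alpha$ is simple for every Carter partition $\alpha$. It is
well known that then
\begin{equation}\label{E:carter}
Y^\alpha\cong S^\alpha\quad\text{and}\quad\chi_{Y^\alpha}=\chi^\alpha\,.
\end{equation}
Indeed, as $\alpha$ is $p$-regular, the standard bilinear form on $M^\alpha$ is
non-zero on $S^\alpha$ \cite[Theorem~11.1]{Ja}. Simplicity gives
$M^\alpha=S^\alpha\oplus(S^\alpha)^\perp$, so $Y^\alpha\cong S^\alpha$. The
character $\chi^\alpha$ occurs in $\chi_{M^\alpha}$ but in no $\chi_{M^\gamma}$
with $\gamma\rhd\alpha$. Hence it occurs in $\chi_{Y^\alpha}$, and the degrees
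agree.

Every $p$-core $\kappa$ is a Carter partition. In this case $\chi^\kappa$ has
defect $0$, so $S^\kappa\cong Y^\kappa$ is simple, projective and injective, and
$S^\kappa\otimes\sgn\cong S^{\kappa'}$.
\end{noth}

\section{Signed Young Modules and the Sign Representation}\label{S:signed}

In this section we prove the case of the twisting formula
\cite[Theorem~3.21]{DL} that we need, together with a description of the weights of
the modules involved. The latter reflects the Steinberg Tensor Product Theorem for
$\mathrm{GL}(m|n)$ (see \cite[Remark~4.6]{BK} and \cite{Ku}), and the signed
versions of Klyachko's multiplicity formula in \cite{GLOW,GL}. The first proof is
modelled on the Brauer quotient computations of \cite{Er,GLOW}. It uses only blocks
of size $p$, and no vertex has to be determined.

\begin{lem}\label{L:X}
Let $\sigma\vdash a$ and $\tau\vdash b$, let $w:=a+b$, and let
$B:=(\sym{p})^w\leq\sym{pw}$. Then
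\[
Y(p\sigma|p\tau)\otimes\sgn\cong Y(p\tau|p\sigma)\,,
\]
and the restriction of $Y(p\sigma|p\tau)$ to $B$ has a one-dimensional direct
summand.
\end{lem}

\begin{proof}
Let $W:=(\sym{p}\wr\sym{a})\times(\sym{p}\wr\sym{b})\leq\sym{pa}\times\sym{pb}$, so
that $W/B\cong\sym{a}\times\sym{b}$. Let $\theta$ be the restriction to $W$ of the
$F[\sym{pa}\times\sym{pb}]$-module $F\boxtimes\sgn$, and consider the
indecomposable $FW$-module
\[
Z:=\theta\otimes\Inf_{W/B}^W(Y^\sigma\boxtimes Y^\tau)\,.
\]
For $\xi\in\Comp^2(pw)$, we have $\res_W(M(\xi))=M_0\oplus M_1$, where $M_0$ is
spanned by the basis words of the form
$x_{i_1}^p\cdots x_{i_a}^p\,y_{j_1}^p\cdots y_{j_b}^p$, and $M_1$ by the other
basis words.

Take a word in $M_1$. If two different letters appear in one of its $w$ blocks of
$p$ places, then the $FB$-module it generates is induced from a proper Young
subgroup of $B$, and has no one-dimensional summand by \ref{N:green}(a). Otherwise,
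one of its first $a$ blocks consists of $y$'s, or one of its last $b$ blocks
consists of $x$'s. It then spans a one-dimensional $FB$-module which, as $p$ is
odd, differs from $\res_B(\theta)$. Hence $\res_B(\theta)\nmid\res_B(M_1)$, and so
$Z\nmid M_1$.

The module $M_0$ is zero unless $\xi=(p\gamma|p\delta)$ with $|\gamma|=a$ and
$|\delta|=b$. In that case
\[
M_0\cong\theta\otimes\Inf_{W/B}^W(M^\gamma\boxtimes M^\delta)\,.
\]
Consequently, $Z\mid\res_W(M(\xi))$ if and only if $\xi$ has this form with
$Y^\sigma\mid M^\gamma$ and $Y^\tau\mid M^\delta$.

In particular, $M(p\sigma|p\tau)$ has an indecomposable summand $X$ with
$Z\mid\res_W(X)$, and every weight of $X$ is of the form $(p\gamma|p\delta)$ with
$\gamma\unlhd\sigma$ and $\delta\unlhd\tau$. So the greatest weight of $X$ is
$(p\sigma|p\tau)$, and that of $X\otimes\sgn$ is $(p\tau|p\sigma)$. This identifies
both modules, by \ref{N:signed}(b). Finally,
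$\res_B(\theta)\mid\res_B(Z)\mid\res_B(X)$.
\end{proof}

\begin{prop}\label{P:twist}
Let $\kappa$ be a $p$-core, let $\sigma$ and $\tau$ be partitions, and let
$Y:=Y(\kappa+p\sigma|p\tau)$. Then

\smallskip

{\rm (a)}\, $\Lambda(Y)=\Lambda(S^\kappa)+\Lambda(Y(p\sigma|p\tau))$;

\smallskip

{\rm (b)}\, $Y\otimes\sgn\cong Y(\kappa'+p\tau|p\sigma)$.
\end{prop}

\begin{proof}
Keep the notation of Lemma~\ref{L:X}. Set $X:=Y(p\sigma|p\tau)$, $k:=|\kappa|$,
$n:=k+pw$ and $H:=\sym{k}\times\sym{pw}$. Let $Q$ be a vertex of the indecomposable
$FH$-module $S^\kappa\boxtimes X$. Since $S^\kappa$ is projective,
$Q\leq1\times\sym{pw}$. By Lemma~\ref{L:X} and \ref{N:green}(a), $Q$ contains an
$H$-conjugate of a Sylow $p$-subgroup of $1\times B$. So the fixed points of $Q$
are exactly $1,\ldots,k$, and therefore $N_{\sym{n}}(Q)\leq H$.

By \ref{N:green}(b), there is an indecomposable $F\sym{n}$-module $U$ such that
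$U\mid M(\xi)$ if and only if $S^\kappa\boxtimes X\mid\res_H(M(\xi))$. In view of
(\ref{E:res}), this means that
\[
\Lambda(U)=\Lambda(S^\kappa)+\Lambda(X)\,.
\]
The greatest element of this set is $(\kappa|\varnothing)+(p\sigma|p\tau)$. Hence
$U\cong Y$, which proves (a). Exchanging components and using Lemma~\ref{L:X}, we
get $\Lambda(Y\otimes\sgn)=\Lambda(S^{\kappa'})+\Lambda(Y(p\tau|p\sigma))$. The
greatest element is now $(\kappa'|\varnothing)+(p\tau|p\sigma)$, which proves (b).
\end{proof}

\section{JM-Partitions}\label{S:JM}

We now split a JM-partition into a $p$-core, a horizontal part and a vertical part.
Decompositions of this kind appear in \cite[Proposition~2.1]{F2}, \cite[\S2]{H},
\cite[\S3]{Berg} and \cite[Lemma~4.9]{DL}. We read what we need directly from the
hook lengths.

\begin{defn}\label{D:JM}
Let $\lambda$ be a partition.

\smallskip

(a)\, We call $\lambda$ a {\sl JM-partition} if every node of $[\lambda]$ whose
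hook length is divisible by $p$ lies in a constant row or in a constant column.

\smallskip

(b)\, We set $\Phi(\lambda):=\bigl((\lambda'(0))'\,\big|\,\lambda'-\lambda'(0)\bigr)$.

\smallskip

(c)\, For $r\geq0$, we set $\lambda_{\leq r}:=(\lambda_1,\ldots,\lambda_r)$,
$\lambda_{>r}:=(\lambda_{r+1},\lambda_{r+2},\ldots)$ and
\[
\cut_r(\lambda):=\bigl(\lambda_{\leq r}\,\big|\,(\lambda_{>r})'\bigr)\,.
\]
Parts (a) and (b) restate \cite[Definitions~4.1 and~4.7]{DL}.
\end{defn}

\begin{lem}\label{L:JM}
Let $\lambda$ be a JM-partition. Write $\lambda'=\alpha'+p\tau$ and
$\lambda=\beta'+p\sigma$ with $\alpha'=\lambda'(0)$ and $\beta'=\lambda(0)$, so
that $\Phi(\lambda)=(\alpha|p\tau)$. Let $r$ be the number of non-zero parts of
$\sigma$. Then

\smallskip

{\rm (a)}\, $\alpha$ and $\beta$ are Carter partitions;

\smallskip

{\rm (b)}\, $[\lambda]=[\alpha]\cup[\beta']$;

\smallskip

{\rm (c)}\, there is a $p$-core $\kappa$ with $\alpha=\kappa+p\sigma$,
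$\beta=\kappa'+p\tau$ and $\cut_r(\lambda)=\cut_r(\kappa)+(p\sigma|p\tau)$.
\end{lem}

\begin{proof}
Whenever $[\lambda]$ has exactly $z$ rows of some length, mark the top
$p\lfloor z/p\rfloor$ of them. Mark columns in the same way, starting from the
left. Deleting the marked rows leaves $[\alpha]$, and deleting the marked columns
leaves $[\beta']$. The lengths of the marked rows are the column lengths of
$[p\tau]$, and those of the marked columns are the column lengths of $[p\sigma]$.
Marked lines come in groups of $p$ adjacent lines of equal length. So deleting the
marked rows, the marked columns, or both, does not change the hook length of any
surviving node modulo $p$. Note also that an unmarked row or column ends in a node
of hook length less than $p$. We claim the following.

\begin{itemize}
\item[$(*)$] Suppose that a node of $[\lambda]$ has hook length divisible by $p$,
and that its row contains a hook length prime to $p$, as every unmarked row does.
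Then its column is constant, is marked, and meets no marked row.
\end{itemize}

The column is constant because the row is not. So all its hook lengths are
divisible by $p$, and it must be marked. If it met a marked row, it would meet two
adjacent rows of equal length, and would contain two hook lengths differing by $1$.
This proves $(*)$.

\smallskip

(a)\, The partition $\alpha$ is $p$-regular by definition. Suppose that a column of
$[\alpha]$ contains a hook length divisible by $p$. By $(*)$, the corresponding
column of $[\lambda]$ is constant and meets no marked row, so it has the same hook
lengths in $[\alpha]$ as in $[\lambda]$. Thus all columns of $[\alpha]$ are
constant. Applying this to the JM-partition $\lambda'$ gives the assertion for
$\beta$.

\smallskip

(b)\, If $r>0$ then $\lambda_r-\lambda_{r+1}\geq p$, so row $r$ of $[\lambda]$
contains the hook lengths $p$ and $1$. By $(*)$, none of the first $r$ rows is
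marked. Hence $\alpha_i=\lambda_i$ for $i\leq r$, while $\beta'_i=\lambda_i$ for
$i>r$ by the definition of $r$. Since $[\alpha]$ and $[\beta']$ are contained in
$[\lambda]$, part (b) follows.

\smallskip

(c)\, Let $[\kappa]$ be what remains after deleting all marked rows and all marked
columns. By $(*)$, $\kappa$ is a $p$-core. The marked columns have length at most
$r$, and the marked rows lie below row $r$. So deleting either family does not
change the lengths in the other. This gives $\alpha=\kappa+p\sigma$ and
$\beta=\kappa'+p\tau$, and in particular
$\lambda_{\leq r}=\alpha_{\leq r}=\kappa_{\leq r}+p\sigma$. The rows of
$\lambda_{>r}$ are those of $\alpha_{>r}=\kappa_{>r}$ together with the marked
rows, whence $(\lambda_{>r})'=(\kappa_{>r})'+p\tau$.
\end{proof}

\begin{eg}
Let $p=3$ and $\lambda=(7,5,1^5)$. Rows $3,4,5$ and columns $2,3,4$ are marked. We
get $\kappa=(4,2,1,1)=\kappa'$, $\sigma=(1,1)$, $\tau=(1)$ and $r=2$. The diagram
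$[\lambda]$ is the union of the diagrams of $\alpha=(7,5,1,1)$ and
$\beta'=(4,2,1^5)$, and
$\cut_2(\lambda)=((7,5)|(5))=((4,2)|(2))+((3,3)|(3))$.
\end{eg}

\section{The Labels of Simple Specht Modules}\label{S:labels}

The following is \cite[Theorem~5.1]{DL}, except that the simplicity of $S^\lambda$
is here part of the conclusion.

\begin{thm}\label{T:main}
Let $\lambda$ be a JM-partition of $n$. Then the Specht $F\sym{n}$-module
$S^\lambda$ is simple, and $S^\lambda\cong Y(\Phi(\lambda))$.
\end{thm}

We need two observations on characters. The second is the familiar fact that the
highest weight of a hook Schur function has multiplicity one (compare \cite{BR}).

\begin{lem}\label{L:contain}
Let $\alpha$ be a Carter partition, and let $\tau$ be any partition. If $\chi^\mu$
occurs in $\chi_{Y(\alpha|p\tau)}$ then $[\alpha]\subseteq[\mu]$.
\end{lem}

\begin{proof}
The module $M(\alpha|p\tau)$ is induced from
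$M^\alpha\boxtimes M(\varnothing|p\tau)$. So, for some partition
$\gamma\unrhd\alpha$,
\[
Y(\alpha|p\tau)\ \big|\ \ind\bigl(Y^\gamma\boxtimes M(\varnothing|p\tau)\bigr)\
\big|\ M(\gamma|p\tau)\,.
\]
As $(\alpha|p\tau)$ is the greatest weight of $Y(\alpha|p\tau)$, we must have
$\gamma=\alpha$. By (\ref{E:carter}), $\chi^\mu$ therefore occurs in a character
induced from $\chi^\alpha\boxtimes\chi_{M(\varnothing|p\tau)}$. Now apply Frobenius
reciprocity and (\ref{E:skew}).
\end{proof}

\begin{lem}\label{L:one}
For every partition $\mu$ and every $r\geq0$, the character $\chi^\mu$ occurs
exactly once in $\chi_{M(\cut_r(\mu))}$.
\end{lem}

\begin{proof}
By Frobenius reciprocity and (\ref{E:skew}), the multiplicity is
\[
\sum_{\varepsilon\vdash|\mu_{\leq r}|,\ [\varepsilon]\subseteq[\mu]}
\langle\chi_{M^{\mu_{\leq r}}},\chi^\varepsilon\rangle\,
\langle\chi_{M^{(\mu_{>r})'}}\cdot\sgn,\chi^{\mu/\varepsilon}\rangle\,.
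\]
In a non-zero term we have $\varepsilon\unrhd\mu_{\leq r}$, so $\varepsilon$ has at
most $r$ non-zero parts. Since $[\varepsilon]\subseteq[\mu]$, this forces
$\varepsilon=\mu_{\leq r}$. Then $\chi^{\mu/\varepsilon}=\chi^{\mu_{>r}}$, and both
factors equal $1$ by \ref{N:char}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $\alpha,\beta,\kappa,\sigma,\tau$ and $r$ as in Lemma~\ref{L:JM}, and set
\[
Y:=Y(\Phi(\lambda))=Y(\alpha|p\tau)=Y(\kappa+p\sigma|p\tau)\,.
\]
By Proposition~\ref{P:twist}(b), we have $Y\otimes\sgn\cong Y(\beta|p\sigma)$. Let
$\chi^\mu$ be a constituent of $\chi_Y$. Since $\alpha$ and $\beta$ are Carter
partitions, Lemma~\ref{L:contain} applies to both $Y$ and $Y\otimes\sgn$, and gives
$[\alpha]\subseteq[\mu]$ and $[\beta]\subseteq[\mu']$. Hence
\[
[\lambda]=[\alpha]\cup[\beta']\subseteq[\mu]\,,
\]
and so $\mu=\lambda$. Thus $\chi_Y$ is a multiple of $\chi^\lambda$.

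By Lemma~\ref{L:one}, the simple module $S^\kappa$ is a composition factor of
$M(\cut_r(\kappa))$. Being projective and injective, it is a direct summand. By
Proposition~\ref{P:twist}(a), it follows that
$\cut_r(\kappa)+(p\sigma|p\tau)=\cut_r(\lambda)$ is a weight of $Y$.
Lemma~\ref{L:one}, now applied to $\lambda$, yields $\chi_Y=\chi^\lambda$.

Therefore $\End_{F\sym{n}}(Y)=F$, by \ref{N:char}(a). Let $D$ be a simple quotient
of $Y$. Both $Y$ and $D$ are self-dual, by \ref{N:signed}(b) and
\cite[Theorem~11.5]{Ja}, so $D$ also embeds into $Y$. The composite $Y\to D\to Y$
is a non-zero scalar, and hence $Y\cong D$ is simple. Since $S^\lambda$ has the
same Brauer character as $Y$, we conclude that $S^\lambda\cong Y$.
\end{proof}

\section{Some Consequences}\label{S:conseq}

Theorem~\ref{T:main} contains, for symmetric groups in odd characteristic, the
simplicity theorem of Fayers \cite{F2}, which has thus been deduced from the
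$p$-regular case. We have neither used nor reproved the converse, due to Lyle
\cite{Ly} and Fayers \cite{F1}, that $S^\lambda$ is simple only if $\lambda$ is a
JM-partition. Combining it with Theorem~\ref{T:main} gives Hemmer's theorem
\cite[Theorem~4.2]{H}, together with the labels.

\begin{cor}
Every simple Specht $F\sym{n}$-module $S^\lambda$ is a signed Young module, with
label $\Phi(\lambda)$.
\end{cor}

\begin{rem}
The proof of Proposition~\ref{P:twist} uses only that $S^\kappa$ is a projective
Young module whose twist has a known label. For any $p$-restricted partition
$\kappa$, the Young module $Y^\kappa$ is projective \cite{Er}, and
$Y^\kappa\otimes\sgn\cong Y^{\mathscr{M}(\kappa)}$, where $\mathscr{M}$ is the
Mullineux map on $p$-restricted partitions. With $Y^\kappa$ in place of $S^\kappa$,
the same proof therefore gives
\[
Y(\kappa+p\sigma|p\tau)\otimes\sgn\cong Y(\mathscr{M}(\kappa)+p\tau|p\sigma)\,,
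\]
which is the general twisting formula \cite[Theorem~3.21]{DL}.
\end{rem}

\end{document}
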